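\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[round]{natbib}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\s}{\boldsymbol{s}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}

\title{A short proof that some coordination problems\\ are harder than others}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Deligkas, Eiben, Gutin, Neary and Yeo determined exactly when it is \NP-hard to find a welfare-optimal Nash equilibrium of the language game, a network coordination game with two types of player. We give a short proof of their theorem for all values of the two thresholds. The reduction subdivides a cubic graph and attaches trees of constant size, after which an exact formula for welfare identifies a minimum vertex cover. Hardness therefore persists on planar bipartite networks of bounded degree. We also prove directly their dichotomies for maximising welfare and potential, and so recover their whole classification of pure coordination and anti-coordination problems.
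\end{abstract}

\section{Introduction}

\subsection{Motivation}

Why should the best stable outcome of a game be hard to find when the best outcome is easy to find? \citet{DEGNYa} showed that this happens in binary action pure coordination games on networks. A planner who can dictate behaviour only has to compute a minimum cut. A planner who must also respect the players' incentives faces an \NP-hard problem.

Their main technical theorem says exactly where this difficulty arises in the language game of \citet{Neary}. The statement is brief, but the proof is a delicate construction that takes several pages to verify. In this paper we give a simpler one. We begin with the example on which it rests. Section~\ref{sec:model} contains the definitions and Section~\ref{sec:results} the results. The proof of the main theorem is in Appendix~\ref{app:main}.

\subsection{Private incentives and welfare in the language game}\label{ssec:example}

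Suppose that a player in Group $A$ earns $2/3$ from each neighbour with whom she coordinates on action $a$, and $1/3$ from each with whom she coordinates on $b$. In Group $B$ these payoffs are reversed. Miscoordination pays nothing.

Consider a Group $B$ player who has five Group $A$ neighbours playing $a$ and three Group $B$ neighbours playing $b$. She earns $5/3$ from $a$ and $2$ from $b$, so she chooses $b$. This wastes a unit of welfare: her eight edges generate a total payoff of $4$, and would generate $5$ if she chose $a$. If even one of her Group $B$ neighbours moves to $a$, then she follows and the waste disappears.

Now place such a player on every edge of a graph, so that the ends of the edge are two of her three Group $B$ neighbours, and hold her other neighbours fixed. If moving a vertex to $a$ has a small positive cost, the planner will want to move as few vertices as possible while touching every edge. That is the minimum vertex cover problem.

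\subsection{Summary of main results}

Table~\ref{tab} shows the classification of \citet{DEGNYa} and where each entry is proved below.

\begin{table}[ht]
\centering
\caption{The six problems.}\label{tab}
\medskip
\begin{tabular}{|c||c|c|}
\hline
 & pure coordination & anti-coordination\\
\hline\hline
maximising welfare & tractable (Corollary~\ref{cor:pure}) & \NP-hard (Corollary~\ref{cor:anti})\\
\hline
optimal Nash equilibrium & \NP-hard (Corollary~\ref{cor:nash}) & \NP-hard (Corollary~\ref{cor:anti})\\
\hline
maximising potential & tractable (Corollary~\ref{cor:pure}) & \NP-hard (Corollary~\ref{cor:anti})\\
\hline
\end{tabular}
\end{table}

Our chief concern is the dichotomy for the language game, which is Theorem~\ref{thm:main} both here and in their paper. Their reduction is from hypergraph transversal, and we keep two of its ideas. A covering constraint is represented by a Group $B$ player who is almost indifferent between the actions, and pendant vertices put a price on each member of the cover.

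The difference lies in how the constraints are enforced. The original proof uses two large cliques, shared by all the constraints, and makes a single violation outweigh the welfare of every covering decision combined. This calls for six constants that grow with the input, estimates for arbitrary partitions of a clique, and a rounding argument to remove an error term. We instead associate an equilibrium with \emph{every} vertex set $X$, whether or not it is a cover. Its welfare is exactly
\[
\text{constant}-c\,|X|-d\cdot(\text{number of edges not covered by }X),\qquad 0<c<d.
\]
A violation now only has to cost more than one vertex. All gadgets thus have constant size, all comparisons are local, and the cliques and the error term are gone. As a by-product the hard networks are planar, bipartite and of bounded degree, which to our knowledge is new. The exceptional tractable case of the theorem also no longer needs a construction of its own.

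The dichotomies for welfare and potential in \citet{DEGNYa} are deduced from a theorem of \citet{DEGNYb} on partitions of oriented graphs. So that nothing is imported from either paper, we give a short proof of that theorem too.

\subsection{Computation of optimal outcomes}

Hardness results for equilibria with high payoffs go back to \citet{GZ}; see also \citet{CS}. The dichotomy for the language game was announced in \citet{DEGNYc}, and we know of no proof other than that of its authors. The link between anti-coordination and maximum cuts appears in \citet{Bramoulle} and \citet{CD}.

Our treatment of the partition problem draws on known methods. The reduction to minimum cut is classical \citep{PR,KZ}. The same three tractable classes arise for Boolean finite-valued constraint satisfaction \citep{CCJK}, where several constraints may be placed on one pair of variables. From that literature we take the strategy of first simulating weights on single vertices. Gadgets that push a vertex to one side are also used by \citet{DEGNYb}.

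\section{Coordination problems in networks}\label{sec:model}

\subsection{Binary action polymatrix games}

\begin{definition}
A \emph{binary action polymatrix game} is played by the vertices of a finite simple graph $G=(V,E)$. Each edge $ij$ carries payoff functions $u^{ij},u^{ji}\colon\{a,b\}^2\to\mathbb{R}$. At a profile $\s\in\{a,b\}^V$, player $i$ receives $U_i(\s)=\sum_{j:\,ij\in E}u^{ij}(s_i,s_j)$.
\end{definition}

An \emph{equilibrium} always means a pure strategy Nash equilibrium, that is, a profile at which no player gains by changing her action. It is \emph{strict} if every such change is a loss. The game is one of \emph{pure coordination} if $(a,a)$ and $(b,b)$ are strict equilibria of the two-player game on each edge, and one of \emph{anti-coordination} if $(a,b)$ and $(b,a)$ are.

\begin{definition}
Fix real thresholds $0\le\gamma_B\le\gamma_A\le1$. An instance of the \emph{language game} is a graph whose vertices are split into Groups $A$ and $B$. A player whose group has threshold $\gamma$ earns $\gamma$ from a neighbour if both play $a$, earns $1-\gamma$ if both play $b$, and earns $0$ otherwise.
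\end{definition}

When $\gamma_B<1/2<\gamma_A$, we call $a$ the \emph{favourite} action of Group $A$ and $b$ the favourite of Group $B$.

\subsection{Strategy profiles of interest}

The \emph{welfare} of a profile is $\W(\s)=\sum_iU_i(\s)$. It is a sum over edges, in which $ij$ \emph{yields} $u^{ij}(s_i,s_j)+u^{ji}(s_j,s_i)$. The four possible yields form the \emph{welfare matrix} of the edge. In the language game every yield lies in $[0,2]$. An equilibrium is \emph{welfare-optimal} if no equilibrium has greater welfare.

A \emph{potential} is a function on profiles that changes, under any unilateral deviation, by the same amount as the deviator's payoff \citep{MS}. When discussing potential we assume that the game on each edge has one, given as a $2\times2$ \emph{potential matrix}. Summing over the edges gives a potential for the whole game.

\section{Results}\label{sec:results}

We use three published facts and nothing else.
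\begin{enumerate}[label=(F\arabic*)]
\item\label{f:min} A minimum source--sink cut in a digraph with non-negative capacities can be found in polynomial time \citep[see, e.g.,][]{KV}.
\item\label{f:max} Finding a maximum cut of an unweighted graph is \NP-hard \citep{GJS}.
\item\label{f:vc} Finding a minimum vertex cover, that is, a smallest vertex set meeting every edge, is \NP-hard in cubic ($3$-regular) planar graphs \citep{Mohar}.
\end{enumerate}

\subsection{Maximising welfare and maximising potential}

Let $\F$ be a family of real $2\times2$ matrices, with rows and columns indexed by $\{a,b\}$, that is closed under multiplication by positive scalars.\footnote{As usual, the algorithms assume exact arithmetic on the entries. Each reduction uses only finitely many fixed members of $\F$, with integer multipliers of polynomial size.}

\begin{definition}
An instance of \textsc{Maximum Weighted Orgraph Partition}, MWOP[$\F$], is an orientation of a simple graph with a matrix $(m^{ij}_{st})\in\F$ on each arc $ij$. The task is to find a profile $\s$ that maximises the \emph{weight} $\sum_{ij}m^{ij}_{s_is_j}$.
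\end{definition}

Call a cell of a matrix $M$ \emph{maximal} if no cell has a larger entry, and put
\[
\kappa(M)=m_{aa}+m_{bb}-m_{ab}-m_{ba}.
\]
Three properties of $M$ matter:
\[
\text{(i) cell $aa$ is maximal;}\qquad\text{(ii) cell $bb$ is maximal;}\qquad\text{(iii) }\kappa(M)\ge0.
\]

\begin{theorem}[\citealp{DEGNYb}]\label{thm:mwop}
If one of Properties (i)--(iii) is shared by all members of $\F$, then \textup{MWOP[$\F$]} is solvable in polynomial time. If none is, it is \NP-hard.
\end{theorem}

Once the edges are oriented, maximising welfare or potential is an instance of MWOP. Conversely, $M$ is the welfare matrix of the game that pays both players according to $M/2$, and a potential matrix of the game that pays both according to $M$. Theorem~\ref{thm:mwop} therefore gives the following.

\begin{theorem}[{\citealp[Theorems 1 and 2]{DEGNYa}}]\label{thm:wp}
The dichotomy of Theorem~\ref{thm:mwop} holds for maximising welfare in games whose welfare matrices lie in $\F$, and for maximising potential in games whose potential matrices lie in $\F$.
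\end{theorem}

In a pure coordination game $u^{ij}(a,a)>u^{ij}(b,a)$ and $u^{ij}(b,b)>u^{ij}(a,b)$, so $\kappa(u^{ij})>0$. The value of $\kappa$ is $\kappa(u^{ij})+\kappa(u^{ji})$ for the welfare matrix and $\kappa(u^{ij})$ for a potential matrix. Both have Property (iii).

\begin{corollary}\label{cor:pure}
In pure coordination games, welfare and potential can be maximised in polynomial time.
\end{corollary}

Next, following \citet{Bramoulle}, pay two neighbours $1/2$ each if their actions differ and $0$ otherwise. Welfare is then the size of the cut between the two actions, and half of it is a potential. In particular a maximum cut is an equilibrium. All three objectives thus ask for a maximum cut, and \ref{f:max} applies.

\begin{corollary}\label{cor:anti}
In anti-coordination games it is \NP-hard to maximise welfare, to find a welfare-optimal equilibrium, and to maximise potential.
\end{corollary}

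\subsection{Computing a welfare-optimal equilibrium}

We come to the main theorem. Apart from the restriction on the network in part 4, the statement is due to \citet[Theorem 3]{DEGNYa}.

\begin{theorem}\label{thm:main}
Fix reals $0\le\gamma_B\le\gamma_A\le1$. Finding a welfare-optimal equilibrium of the language game is
\begin{enumerate}
\item possible in polynomial time if $\gamma_A\le1/2$;
\item possible in polynomial time if $\gamma_B\ge1/2$;
\item possible in polynomial time if $(\gamma_A,\gamma_B)=(1,0)$;
\item \NP-hard for every other pair of thresholds, even on planar bipartite graphs whose maximum degree is bounded in terms of $\gamma_A$ and $\gamma_B$.
\end{enumerate}
\end{theorem}

Part 3 uses the minimum cut algorithm from Theorem~\ref{thm:mwop}, and part 4 uses only \ref{f:vc}. The thresholds $(2/3,1/3)$ define a pure coordination game, so part 4 supplies the last entry of Table~\ref{tab}.

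\begin{corollary}\label{cor:nash}
Finding a welfare-optimal equilibrium of a pure coordination game is \NP-hard.
\end{corollary}

\appendix
\section*{APPENDIX}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:mwop}}\label{app:mwop}

Write $x_i=1$ if $s_i=a$ and $x_i=0$ if $s_i=b$. Every matrix $M$ satisfies
\begin{equation}\label{eq:poly}
m_{s_is_j}=m_{bb}+(m_{ab}-m_{bb})x_i+(m_{ba}-m_{bb})x_j+\kappa(M)\,x_ix_j.
\end{equation}

\paragraph{The tractable cases:}
Under Property (i) or (ii) a constant profile is optimal. Under Property (iii), substituting $x_ix_j=x_i-x_i(1-x_j)$ in \eqref{eq:poly} expresses the weight as
\[
\text{constant}+\sum_ih_ix_i-\sum_{ij}\kappa_{ij}\,x_i(1-x_j),\qquad\kappa_{ij}\ge0.
\]
Give arc $ij$ capacity $\kappa_{ij}$, and add a source and a sink. If $h_i>0$, add an arc of capacity $h_i$ from the source to $i$. If $h_i<0$, add an arc of capacity $-h_i$ from $i$ to the sink. The cut that puts $\{i:x_i=1\}$ with the source has capacity equal to a constant minus the weight, so \ref{f:min} applies.

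\paragraph{The hard cases:}
Let $P,Q,R\in\F$, not necessarily distinct, violate (i), (ii), (iii) respectively. Let $H$ be a graph, oriented arbitrarily.

\smallskip\noindent
\emph{Case 1: the maximal cells of some $M\in\F$ are exactly $ab$ and $ba$.}
Take two copies of $H$ with $M$ on every arc, and join each vertex of the first to its twin in the second by an arc carrying $KM$. The weight inside the copies varies by $O(|E(H)|)$, and a pair of twins with equal actions loses at least $K(m_{ab}-\max\{m_{aa},m_{bb}\})$. So for a suitable integer $K=O(|E(H)|)$, twins have opposite actions in every optimum. In such profiles the two copies of an edge contribute $2m_{ab}$ if its ends have different actions, and $m_{aa}+m_{bb}<2m_{ab}$ otherwise. An optimum thus gives a maximum cut of $H$, and \ref{f:max} applies.

\smallskip\noindent
\emph{Case 2: there is no such matrix.}
A \emph{gadget} is an instance with a root $r$. Its \emph{bias} is the best weight with $s_r=a$ minus the best weight with $s_r=b$. There is a gadget of negative bias:
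\begin{itemize}
\item If cell $ab$ or cell $ba$ of $P$ is not maximal, then row $a$ or column $a$ has no maximal cell. Use one arc carrying $P$, rooted at its tail or its head respectively.
\item Otherwise the maximal cells of $P$ are $ab$, $ba$ and $bb$. Use a triangle with $P$ on $ry$ and $rz$, and $Q$ on $yz$. If $s_r=b$, all three arcs can be in maximal cells at once. If $s_r=a$ they cannot, since the first two would need $s_y=s_z=b$.
\end{itemize}
Exchanging $a$ with $b$ and $P$ with $Q$ gives a gadget of positive bias. By scaling, every real bias $h$ is available (for $h=0$ take a single vertex). Attaching such a gadget at $i$, and optimising over its other vertices, adds $hx_i$ plus a constant to the weight.

Put $R$ on every arc of $H$, and attach gadgets at both ends of each arc to cancel the linear terms in \eqref{eq:poly}. At each vertex attach one more gadget, of bias $h=-\kappa(R)/2>0$. Up to a constant, the weight becomes
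\[
h\Big(\sum_{i\in V(H)}x_i-2\sum_{ij\in E(H)}x_ix_j\Big).
\]
If $\{i:x_i=1\}$ contains an edge, removing one of its ends increases this quantity. At an optimum the set is therefore a maximum independent set. Its complement is a minimum vertex cover, and \ref{f:vc} applies.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\paragraph{Proof of parts 1 and 2:}
Let everyone play $b$ in part 1, and $a$ in part 2. Each player then receives the largest payoff she has in any profile, so this is a welfare-optimal equilibrium.

\paragraph{Proof of part 3:}
Here a player earns nothing unless she plays her favourite action. So her favourite is always a best response, and the other action is a best response exactly when all her neighbours play it too. Call an edge \emph{bad} if its ends play different actions and at least one of them is not playing her favourite. The equilibria are exactly the profiles with no bad edge.

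In each welfare matrix, replace the entries at which the edge is bad by $-2|E|-1$. The weight now equals the welfare, which is non-negative, at equilibria, and is negative at all other profiles. Constant profiles are equilibria, so the weight is maximised precisely at the welfare-optimal equilibria. All diagonal entries are non-negative and all others are non-positive. Hence Property (iii) holds, and one minimum cut solves the problem.

\paragraph{Proof of part 4:}
Write $\alpha=\gamma_A$ and $\beta=\gamma_B$, so that $\beta<1/2<\alpha$ and $(\alpha,\beta)\ne(1,0)$. Exchanging the names of the actions and of the groups replaces $(\alpha,\beta)$ by $(1-\beta,1-\alpha)$. We may therefore assume that
\[
0<\beta<1/2<\alpha\le1.
\]
We fix integers $\ell,p,q,N$ that depend only on $\alpha$ and $\beta$.\footnote{For the thresholds $(2/3,1/3)$ of Section~\ref{ssec:example} one can take $\ell=4$, $p=5$, $q=1$ and $N=24$. Then $c=2/3$ and $d=1$.}
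\begin{enumerate}[label=(\alph*)]
\item Take $\ell\ge3$ so large that $c:=2\ell(1-2\beta)-6\beta$ is positive.
\item For a positive integer $p$, let $q$ be the integer with
\begin{equation}\label{eq:balance}
(q+1)(1-\beta)\le p\beta<(q+2)(1-\beta),
\end{equation}
and put $d:=p(\alpha+\beta)-2(q+2)(1-\beta)$. The left inequality gives $d\ge p(\alpha-\beta)-2$. Take $p$ so large that $q\ge0$ and $d>c$.
\item\label{c:N} Put $\delta:=\min\{2\alpha-1,\,1-2\beta\}>0$, and take $N$ so large that $N\delta\ge p+q+2$.
\end{enumerate}

Given a cubic planar graph $H$, build a network $G$ as follows (see Figure~\ref{fig}).
\begin{itemize}
\item Subdivide each edge $e$ of $H$ by a new vertex, also called $e$. The original vertices are \emph{vertex players} and the new ones are \emph{edge players}. All are in Group $B$.
\item Give each edge player $p$ new neighbours in Group $A$ and $q$ new neighbours in Group $B$. These are her \emph{anchors}.
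\item Attach $\ell$ leaves to each vertex player and $N$ leaves to each anchor. A leaf is in the same group as its neighbour.
\end{itemize}
Since $G$ is the subdivision of $H$ with trees of constant size attached, it is planar and bipartite, has bounded degree, and can be built in linear time.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
 B/.style={circle,draw,minimum size=15pt,inner sep=0pt},
 A/.style={rectangle,draw,minimum size=13pt,inner sep=0pt},
 lb/.style={circle,draw,minimum size=5pt,inner sep=0pt},
 la/.style={rectangle,draw,minimum size=5pt,inner sep=0pt}]
\node[B] (u) at (-3,0) {$u$};
\node[B] (e) at (0,0) {$e$};
\node[B] (v) at (3,0) {$v$};
\node[A] (x) at (-1.1,1.3) {};
\node[B] (y) at (1.1,1.3) {};
\draw (u)--(e)--(v);
\draw (x)--(e)--(y);
\foreach \t in {-0.4,0,0.4}{
 \node[lb] (n) at (-3.9,\t) {}; \draw (u)--(n);
 \node[lb] (n) at (3.9,\t) {}; \draw (v)--(n);
 \node[la] (n) at (-1.1+\t,2.1) {}; \draw (x)--(n);
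 \node[lb] (n) at (1.1+\t,2.1) {}; \draw (y)--(n);}
\node at (-4.8,0) {\small $\ell$ leaves};
\node at (4.8,0) {\small $\ell$ leaves};
\node at (-2.3,1.3) {\small $p$ anchors};
\node at (2.3,1.3) {\small $q$ anchors};
\node at (0,2.6) {\small $N$ leaves per anchor};
\end{tikzpicture}
\caption{The part of $G$ around an edge $e=uv$ of $H$, with one anchor of each group drawn. Squares are in Group $A$ and circles in Group $B$.}\label{fig}
\end{figure}

For any $X\subseteq V(H)$, define a profile $\s^X$ as follows. A vertex player plays $a$ exactly when she is in $X$, and an edge player plays $a$ exactly when her edge has an end in $X$. Anchors play their favourite actions, and each leaf copies its neighbour.

Suppose that the anchors of $e$ play their favourites and that $k$ ends of $e$ play $a$. Then $e$ earns $(p+k)\beta$ from $a$ and $(q+2-k)(1-\beta)$ from $b$. By \eqref{eq:balance} and $\beta>0$,
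\begin{equation}\label{eq:br}
\text{her unique best response is $b$ if $k=0$, and is $a$ if $k\ge1$.}
\end{equation}

\begin{claim}\label{cl:eq}
For every $X\subseteq V(H)$, the profile $\s^X$ is an equilibrium.
\end{claim}

\begin{proof}
Edge players are best responding by \eqref{eq:br}. Leaves and the members of $X$ agree with all their neighbours. Everyone else plays her favourite action and, as $\ell\ge3$ and $N\ge1$, agrees with at least half of her neighbours.
\end{proof}

\begin{claim}\label{cl:dom}
If $\s$ is an equilibrium and $X$ is the set of vertex players who play $a$ in $\s$, then $\W(\s)\le\W(\s^X)$.
\end{claim}

\begin{proof}
A vertex player acts the same way in both profiles, and her leaves copy her in $\s^X$. So her leaf edges yield no more in $\s$ than in $\s^X$.

The remaining edges of $G$ fall into one block for each edge player $e$, made up of the $p+q+2$ edges at $e$ and the leaf edges of her anchors. In $\s^X$ each of these leaf edges has its largest possible yield. If all anchors of $e$ play their favourites in $\s$, then by \eqref{eq:br} the two profiles agree on $e$ and her neighbours, and the edges at $e$ have the same yields in both. If some anchor does not, each of her $N$ leaf edges yields at least $2\delta$ less in $\s$ than in $\s^X$. The edges at $e$ can make up at most $2(p+q+2)\le2N\delta$, by \ref{c:N}. In both cases the block yields no more in $\s$ than in $\s^X$.
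\end{proof}

\begin{claim}\label{cl:formula}
Let $\nu(X)$ be the number of edges of $H$ with no end in $X$. Then
\[
\W(\s^X)=W_0-c\,|X|-d\,\nu(X),
\]
where $W_0$ does not depend on $X$.
\end{claim}

\begin{proof}
The yield of the anchors' leaf edges does not depend on $X$. The leaf edges of the vertex players yield $2\ell(1-\beta)|V(H)|-2\ell(1-2\beta)|X|$. If $e$ has $k$ ends in $X$, the edges at $e$ yield
\[
p(\alpha+\beta)+2\beta k\ \text{ if }k\ge1,\qquad 2(q+2)(1-\beta)=p(\alpha+\beta)-d\ \text{ if }k=0.
\]
As $H$ is cubic, the values of $k$ sum to $3|X|$. So the edges at edge players yield $p(\alpha+\beta)|E(H)|+6\beta|X|-d\,\nu(X)$ in total. Adding the three contributions gives the formula.
\end{proof}

Now let $\s$ be a welfare-optimal equilibrium of $G$, and let $X$ be its set of vertex players playing $a$. By Claims~\ref{cl:eq} and~\ref{cl:dom},
\[
\W(\s^Y)\le\W(\s)\le\W(\s^X)\qquad\text{for every }Y\subseteq V(H).
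\]
By Claim~\ref{cl:formula}, $X$ therefore minimises $c|X|+d\,\nu(X)$. If some edge had no end in $X$, adding one of its ends would lower this quantity by at least $d-c>0$. So $X$ is a vertex cover of $H$, and it is a minimum one because $c>0$. By \ref{f:vc}, the problem is \NP-hard.\qed

\end{document}
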